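\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title[Rational connectedness and order of families]{Rational connectedness and order of families of entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler $n$-fold is rationally connected if and only if two general points are joined by an analytic family of entire curves of order $<2$. It is uniruled if and only if it is covered by a family of non-constant entire curves of order $<2/n$. Both criteria follow from a bound on the number of parameters of a covering family, which is optimal in every dimension and for every finite order.
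\end{abstract}
\maketitle

\section{Introduction/Summary}

We show that entire curves detect rational connectedness, provided that they move. A \emph{family} is a meromorphic map $F:\C^m\times S\dashrightarrow X$, where $S$ is any connected complex manifold, for instance a small ball. Its members $F_s=F(\cdot,s)$ are entire curves if $m=1$. The family is \emph{covering} if $F$ is non-degenerate, that is, submersive at some point. It is \emph{$k$-connecting} if, for some $z_0,\dots,z_k$, the map $s\mapsto (F_s(z_0),\dots,F_s(z_k))\in X^{k+1}$ is non-degenerate. Its order $\rho_F$ is defined in Section~\ref{s-order}. It is at most $\rho$ as soon as a non-pluripolar set of members have order at most $\rho$. No uniformity in $s$ is required.

\begin{theorem}\label{criteria}
Let $X$ be a connected compact K\"ahler manifold of dimension $n\ge1$, and let $k\ge1$.
\begin{enumerate}
\item $X$ is rationally connected if and only if it has a $k$-connecting family of entire curves of order $<2k$.
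\item $X$ is uniruled if and only if it has a covering family of non-constant entire curves of order $<2/n$.
\item If $X$ has a covering family of order $\rho<2$ whose general member has rank at least $n-c$, then the base of the RC-reduction of $X$ has dimension at most $2c/(2-\rho)$.
\end{enumerate}
None of the three bounds can be improved.
\end{theorem}

Campana and Winkelmann \cite{CW} proved that $X$ is rationally connected if there is a non-degenerate $f:\C^n\dashrightarrow X$ of order $<2$. This is (iii) for a constant family and $c=0$. It also follows from (i) with $k=1$, by restricting $f$ to lines. Earlier, Noguchi and Winkelmann \cite{NW} had treated surfaces, and Campana and P\u aun \cite{CP} had shown that a non-degenerate holomorphic $f$ has order at least $2n/(n-\nu)$ if $K_X$ is pseudoeffective of numerical dimension $\nu$. In the other direction, rationally connected projective manifolds contain dense entire curves of order zero \cite{CW2}, and they are Oka by the recent preprint \cite{A}.

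The lower bounds just quoted concern maps of maximal rank which are entire in all variables. They are special cases of the following statement, which allows every rank and every finite order.

\begin{theorem}\label{main}
Let $F:\C^m\times S\dashrightarrow X$ be a covering family of finite order on a compact K\"ahler manifold which is not rationally connected. Let $\pi:X\dashrightarrow Y$ be the RC-reduction, $p=\dim Y$, and $\nu$ the numerical dimension of $K_Y$. Put
\[
d=\left\lfloor \frac{(p-\nu)\rho_F}{2}\right\rfloor .
\]
Then the general map $\pi\circ F_s$ has rank at most $d$, and these maps depend on at most $p-1+\binom{m+d}{m}$ parameters.
\end{theorem}

For entire curves the bound is $p+d$. One may read it as a transcendental form of Mori's bend-and-break: a curve which moves too freely for its order forces the existence of rational curves. The proof also shows that the estimate of \cite{CP} is never an equality when $0<\kappa(X)<n$ (Corollary~\ref{strict}). This answers in the negative the version of \cite[Question 6]{CW} stated with the Kodaira dimension.

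On a torus every non-constant entire curve has order at least $2$, so one might expect the threshold $2/n$ to be a defect of the method. Our second main result shows that it is not.

\begin{theorem}\label{sharp}
For all $1\le q\le p$ there is a projective $p$-fold with $\kappa=0$ and a covering family of maps from $\C^q$ to it, of rank $q$ and of order exactly $2q/p$.

The bound on the number of parameters in Theorem~\ref{main} is attained for all $m\ge 1$, $0\le\nu<p$ and $d\ge0$, with $\rho_F=2d/(p-\nu)$. The bound on the rank is attained whenever $d\le\min(m,p-\nu)$.
\end{theorem}

The use of the plurisubharmonicity of a Jacobian is taken from \cite{CP,CW}, and the treatment of $\nu$ from \cite{CP}. Jacobians of families of entire curves appear in work of Debarre, Pacienza and P\u aun \cite{DPP}. Here we show that the growth of the individual members controls their derivatives in $s$, and that many parameters produce a Jacobian with a zero of high order.

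\section{Characteristic function and order of a family}\label{s-order}

We write $dd^c=i\partial\bar\partial$, $\alpha=dd^c\|z\|^2$, and $B_r$ for the ball of radius $r$ in $\C^m$. The indeterminacy set of a meromorphic map $f$ is $I(f)$. The letter $C$ stands for constants which may change from line to line.

For a compact K\"ahler manifold $(X,\omega)$ and $f:\C^m\dashrightarrow X$ let
\[
T_f(r)=\int_1^r\frac{dt}{t^{2m-1}}\int_{B_t}f^*\omega\wedge\alpha^{m-1}.
\]
The order $\rho_f$ and the lower order $\lambda_f$ are the upper and lower limits of $\log^+T_f(r)/\log r$. They depend neither on $\omega$ nor on the affine coordinates of $\C^m$.

The member $F_s$ of a family is defined for $s$ outside a proper analytic subset of $S$. By ``pluripolar'' we always mean locally pluripolar.

\begin{definition}
The order $\rho_F$ of a family $F$ is the infimum of the numbers $\rho$ for which at least one of the following holds:
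\begin{itemize}
\item[(a)] the set $\{s:\lambda_{F_s}<\rho\}$ does not have measure zero;
\item[(b)] the set $\{s:\rho_{F_s}<\rho\}$ is not pluripolar.
\end{itemize}
The number of parameters $N(F)$ is the largest generic rank of the maps $s\mapsto(F(z_1,s),\dots,F(z_k,s))$, for all $k$ and all $z_i$ with $\{z_i\}\times S\not\subset I(F)$.
\end{definition}

A single map $f$ counts as a constant family, of order $\lambda_f\le\rho_f$. Discarding a pluripolar set of parameters does not change $\rho_F$. Replacing $S$ by a ball in it does not change $N(F)$, the rank of the general member, or the covering property.

Let $\pi:X\dashrightarrow Y$ be a meromorphic map to a compact K\"ahler manifold. Then $\pi^*\omega_Y\le C\omega+dd^c\phi$ for a quasi-plurisubharmonic $\phi\le0$ which is smooth off $I(\pi)$. Jensen's formula gives $T_{\pi\circ f}\le CT_f+O(1)$ whenever the image of $f$ is not contained in $I(\pi)$. Hence
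\begin{equation}\label{funct}
\rho_{\pi\circ F}\le\rho_F\qquad\text{for every covering family }F.
\end{equation}

Now let $G:\C^m\times S\dashrightarrow (Y,\omega)$ be a family, with $Y$ compact K\"ahler and $S$ a ball in $\C^l$. The closed positive current $G^*\omega$ is $dd^cu$ for a plurisubharmonic (psh) function $u$ on $\C^m\times S$. Let $M(r,s)$ be the mean of $u(\cdot,s)$ over the sphere $\|z\|=r$. For $s$ outside a countable union of submanifolds of positive codimension, $I(G)$ meets $\C^m\times\{s\}$ in codimension at least two. For such $s$ we have $dd^cu(\cdot,s)=G_s^*\omega$, and so
\begin{equation}\label{jensen}
T_{G_s}(r)=c_m\big(M(r,s)-M(1,s)\big)
\end{equation}
with a constant $c_m>0$.

The next lemma passes from single members to small balls of members. Case (b) is Lelong's argument on the order as a function of a parameter, see \cite[Chapter 1]{LG}.

\begin{lemma}\label{uniform}
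Let $\rho>\rho_G$. There is a non-pluripolar set of points $s_0\in S$ such that, for infinitely many integers $j$,
\[
M(e^{j/\rho},s)\le e^j\qquad\text{whenever }\|s-s_0\|\le j^{-4}.
\]
\end{lemma}

\begin{proof}
Choose $0<\rho_1<\rho$ satisfying (a) or (b). After shrinking $S$ slightly, $M(1,\cdot)$ is bounded above. The function $M(|w|,s)$ is psh on $\C\times S$ and non-decreasing in $|w|$. For large $j$ the set where it is $<e^j$ is therefore a pseudoconvex Hartogs domain $\{|w|<R_j(s)\}$, with $1<R_j\le\infty$. Thus
\[
v_j=\max\Big(-\frac1j\log R_j,\ -\frac1{\rho_1}\Big)
\]
is psh, with values in $[-1/\rho_1,0]$. Let $s$ satisfy \eqref{jensen}. Then $v_j(s)=-1/\rho_1$ for infinitely many $j$ if $\lambda_{G_s}<\rho_1$, and for all large $j$ if $\rho_{G_s}<\rho_1$.

Let $\hat v_j(s)$ be the maximum of $v_j$ on the closed ball of radius $j^{-4}$ about $s$. We must find a non-pluripolar set on which $\hat v_j<-1/\rho$ infinitely often.

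In case (b), recall that $\limsup v_j$ equals its upper semicontinuous regularization off a pluripolar set \cite{BT}. So this regularization is $<-1/\rho$ on a non-empty open set, and Hartogs' lemma gives the assertion.

In case (a), let $\bar v_j(s)$ be the mean of $v_j$ on the ball of radius $j^{-2}$ about $s$. The $v_j$ are uniformly bounded, so the sub-mean value property gives $\hat v_j\le\bar v_j+Cj^{-2}$. Boundedness also gives $\int_{S'}(\bar v_j-v_j)\le Cj^{-2}$ on each ball $S'\Subset S$. Hence $\sum_j\int_{S'}(\hat v_j-v_j)<\infty$, and $\hat v_j-v_j\to0$ almost everywhere. This proves the assertion.
\end{proof}

\section{Rational connectedness}\label{s-rc}

A compact K\"ahler manifold $X$ is rationally connected (RC) if two general points lie on a rational curve. In that case $X$ is projective, and for each $k$ there is a map $g:\P^1\to X$ with $g^*T_X\otimes\mathcal O(-k)$ globally generated \cite{KMM}. The deformations of $g$ form a $k$-connecting family of order zero. In the same way, the rational curves which cover a uniruled manifold give a covering family of order zero.

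For any $X$, the RC-reduction is a dominant almost holomorphic map $\pi:X\dashrightarrow Y$ with RC general fibres \cite{C,KMM}. Its base is not uniruled, by \cite{GHS}; see \cite[Section 3]{CW} for the K\"ahler case. We take $Y$ smooth and K\"ahler. It is a point exactly when $X$ is RC, and we may take $Y=X$ when $X$ is not uniruled.

A compact K\"ahler manifold which is not uniruled has pseudoeffective canonical bundle. This is proved in \cite{BDPP} for projective manifolds, and by Ou \cite[Theorem 1.1]{Ou} in general. We need the latter paper only when $X$ is not projective.

\section{Pseudoeffective canonical bundles}\label{s-psef}

Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $p\ge1$ with $K_Y$ pseudoeffective. The curvature of the induced metric on $K_Y$ is $\theta=dd^c\log\det(\omega_{a\bar b})$. We fix a quasi-psh function $\varphi\le0$ with $\theta+dd^c\varphi\ge0$.

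The volume of a pseudoeffective class is the supremum of $\int_Y\Theta_{ac}^p$ over the closed positive currents $\Theta$ in it, where $\Theta_{ac}$ is the absolutely continuous part. We let $\nu$ be the largest integer in $[0,p]$ such that $\vol(\theta+\eps\omega)/\eps^{p-\nu}$ is bounded away from zero for $0<\eps\le1$. It is at least the numerical dimension used in \cite{CP}, by \S2.5 of that paper.

By a theorem of Boucksom \cite[Section 4]{B}, every pseudoeffective class $a$ contains a closed positive current with $\Theta_{ac}^p=\vol(a)\,\omega^p/\int_Y\omega^p$ almost everywhere. So there are $c_0>0$ and quasi-psh functions $\varphi_\eps$ with $\sup\varphi_\eps=0$ and
\begin{equation}\label{MA}
\Theta_\eps:=\theta+\eps\omega+dd^c\varphi_\eps\ge0,\qquad
(\Theta_\eps)_{ac}^p\ge c_0\,\eps^{p-\nu}\omega^p .
\end{equation}
As normalized $(\theta+\omega)$-psh functions, the $\varphi_\eps$ are bounded in $L^1(Y)$. For Theorem~\ref{criteria} alone it is enough to take $\varphi_\eps=\varphi-\sup\varphi$ and to replace $\nu$ by $0$.

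\section{Measuring the variation}

Let $Y$ be as in Section~\ref{s-psef}, and let $G,u,M$ be as in Section~\ref{s-order}. For $v\in\C^l$ we denote by $\partial_vG$ the derivative with respect to $s$ in the direction $v$. Fix $v_1,\dots,v_p$ such that
\[
J=\partial_{v_1}G\wedge\dots\wedge\partial_{v_p}G
\]
is not identically zero. Off $I(G)$ this is a holomorphic section of $G^*K_Y^{-1}$. Hence
\[
\zeta=\log\|J\|^2+\varphi\circ G,\qquad
\zeta_\eps=\log\|J\|^2+\varphi_\eps\circ G+\eps u
\]
are psh there. Since $I(G)$ has codimension at least two, they extend to psh functions on $\C^m\times S$.

\begin{proposition}\label{estimate}
For each $s_0\in S$ there is a constant $C$ with the following property. Let $r\ge1$, $E\ge2$ and $0<\delta<1/C$, and suppose that $M(r,s)\le E$ for $\|s-s_0\|\le\delta$. Then
\[
e^{\zeta(z,s_0)}\le \delta^{-C}E^{p-\nu}(\log E)^p\qquad\text{for }\|z\|\le r/2 .
\]
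\end{proposition}

\begin{proof}
Let $S_k$ be the ball of radius $\delta/k$ about $s_0$, and write $\langle\,\cdot\,\rangle_k$ for the mean over $B_r\times S_k$. Put $\Delta=\sum_i\partial_{v_i}\bar\partial_{v_i}$. We first show that
\begin{equation}\label{mass}
\langle\Delta w\rangle_{k+1}\le\delta^{-C}\max\big(1,\langle w\rangle_k\big)\qquad(k=1,2),
\end{equation}
uniformly for psh functions $w$ in a bounded subset of $L^1_{loc}(\C^m\times S)$.

Let $A_r(s)$ be the mean of $w(\cdot,s)$ over $B_r$. Since $A_r\ge A_1$,
\[
\int_{S_k}|A_r|\le\int_{S_k}A_r+2\int_{S_k}|A_1|\le\int_{S_k}A_r+C .
\]
Take a cut-off function $\chi(s)\ge0$ supported in $S_k$, equal to $1$ on $S_{k+1}$, with $|\Delta\chi|\le C\delta^{-2}$. The mass of the positive measure $\Delta w$ on $B_r\times S_{k+1}$ is at most $\vol(B_r)\int A_r\,\Delta\chi$. This gives \eqref{mass}.

By Hadamard's inequality, $\Delta u\ge\sum_i\|\partial_{v_i}G\|^2\ge\|J\|^{2/p}$. In particular $\|J\|^{2/p}$ is locally integrable. As $\langle u\rangle_1\le E$, we get from \eqref{mass}
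\begin{equation}\label{first}
\big\langle\|J\|^{2/p}\big\rangle_2\le\delta^{-C}E .
\end{equation}

Next we check that the $\zeta_\eps$, $0<\eps\le1$, are bounded in $L^1_{loc}$. They are dominated by the locally integrable function $\log^+\|J\|^2+u^+$, hence locally uniformly bounded above. They are bounded in $L^1$ on a small ball where $G$ is a submersion, because the $\varphi_\eps$ are bounded in $L^1(Y)$. The compactness theorem for psh functions now gives the claim.

Take $\eps=1/E$. Concavity of the logarithm and \eqref{first} give
\[
\langle\zeta_\eps\rangle_2\le p\log(\delta^{-C}E)+1 .
\]
Where $G$ is holomorphic and $J\ne0$, the map $G$ is a submersion and $dd^c\zeta_\eps=G^*\Theta_\eps\ge G^*(\Theta_\eps)_{ac}$. Hadamard's inequality for $(\Theta_\eps)_{ac}$ and \eqref{MA} therefore give
\[
\Delta\zeta_\eps\ge\big(c_0\,\eps^{p-\nu}\|J\|^2\big)^{1/p}.
\]
Applying \eqref{mass} to $\zeta_\eps$, we obtain
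\[
\big\langle\|J\|^{2/p}\big\rangle_3\le\delta^{-C}E^{1-\nu/p}\log E .
\]
Finally, $e^{\zeta/p}$ is psh and at most $\|J\|^{2/p}$. Its value at $(z,s_0)$ is bounded by its mean over $(z+B_{r/2})\times S_3$, hence by $4^m\langle\|J\|^{2/p}\rangle_3$.
\end{proof}

The directions $v_i$ will be chosen by means of the following lemma.

\begin{lemma}\label{count}
Let $V$ be a finite-dimensional space of holomorphic germs $(\C^m,0)\to\C^p$ whose values at $0$ span $\C^p$. Let $V_k\subset V$ consist of the germs vanishing to order at least $k$, and let $r_k$ be the rank of $V_k$ over the field of meromorphic germs. Put $b=\sum_{k\ge1}r_k$. Then
\begin{enumerate}
\item there are $\xi_1,\dots,\xi_p\in V$ whose determinant is not identically zero and vanishes to order at least $b$ at $0$;
\item $\dim V\le p-1+\binom{m+b}{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p=r_0\ge r_1\ge\cdots$, and $V_k=0$ for large $k$. Starting from large $k$, choose $\xi_1,\dots,\xi_p$ independent over the meromorphic germs, with $\xi_i\in V_k$ whenever $i\le r_k$. Their vanishing orders add up to at least $b$. This proves (i).

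Taking terms of degree $k$ identifies $V_k/V_{k+1}$ with a space of $p$-tuples of homogeneous polynomials. This space has rank at most $r_k$, since germs with independent leading terms are independent. So the projection to some $r_k$ of the $p$ components is injective on it. Thus
\[
\dim V_k/V_{k+1}\le r_ka_k,\qquad a_k=\binom{m+k-1}{k}.
\]
Write $\sum_{k\ge1}r_ka_k$ as a sum of $b$ terms $a_k$, listed with $k$ non-decreasing. The $j$-th term has $k\le j$, so it is at most $a_j$. Hence $\dim V\le p+a_1+\dots+a_b$, which is (ii).
\end{proof}

\section{The result}

By \eqref{funct} and Section~\ref{s-rc}, Theorem~\ref{main} follows from the next statement, applied to $G=\pi\circ F$.

\begin{theorem}\label{result}
Let $Y$ be a compact K\"ahler manifold of dimension $p\ge1$ with $K_Y$ pseudoeffective. Let $G:\C^m\times S\dashrightarrow Y$ be a covering family of finite order whose general member has rank $q$, and put $d=\lfloor(p-\nu)\rho_G/2\rfloor$. Then $q\le d$ and $N(G)\le p-1+\binom{m+d}{m}$.
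\end{theorem}

\begin{proof}
We enlarge the family to all maps $G_s\circ A$, with $A$ an affine automorphism of $\C^m$. This keeps $q$, does not increase $\rho_G$, and does not decrease $N(G)$. Choose $\rho>\rho_G$ with $(p-\nu)\rho/2<d+1$. Replace $S$ by a coordinate ball on which the order is still $<\rho$.

For $s_0\in S$ let $V$ be the space of the fields $\partial_vG(\cdot,s_0)$, $v\in\C^l$. The family contains the translates of its members, so the following holds for all $s_0$ outside a pluripolar set:
\begin{itemize}
\item $G$ is holomorphic near $(0,s_0)$, and $\varphi(G(0,s_0))>-\infty$;
\item the values of $V$ at $0$ span the tangent space of $Y$;
\item $G_{s_0}$ has rank $q$, and $\dim V\ge N(G)$.
\end{itemize}
We choose such an $s_0$ which also satisfies Lemma~\ref{uniform}.

An element of $V$ is determined by its germ at $0$, so Lemma~\ref{count} applies in a chart of $Y$. Linear reparametrizations give the fields $z_1\,\partial G_{s_0}/\partial z_i\in V_1$ for $1\le i\le m$. Hence
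\[
q\le r_1\le b,\qquad N(G)\le p-1+\binom{m+b}{m}.
\]
It remains to show that $b\le d$.

Form $J$ and $\zeta$ from the fields given by Lemma~\ref{count}(i). The function $\zeta(\cdot,s_0)$ is psh on $\C^m$. It is not identically $-\infty$, because both of its summands are integrable near $0$. Near $0$ it is at most $2b\log\|z\|+C$. Its maximum on a sphere is a convex function of the logarithm of the radius, so
\begin{equation}\label{lower}
\max_{\|z\|=r/2}\zeta(z,s_0)\ge2b\log r-C\qquad(r\ge1).
\end{equation}
For infinitely many $j$, Proposition~\ref{estimate} applies with $r=e^{j/\rho}$, $E=e^j$ and $\delta=j^{-4}$. Together with \eqref{lower} it gives
\[
2bj/\rho\le(p-\nu)j+O(\log j).
\]
Thus $b\le(p-\nu)\rho/2<d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}]
The ``only if'' parts were noted in Section~\ref{s-rc}, and optimality is shown in Section~\ref{s-sharp}. Let $F$ be the given family, $G=\pi\circ F$ and $p=\dim Y$. If $p>0$, Theorem~\ref{main} applies, with $d\le p\rho_F/2$.

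(i) If $X$ is not RC, then $p>0$ and $G$ is $k$-connecting. So $(k+1)p\le N(G)\le p+d$, which gives $\rho_F\ge2k$.

(ii) If $X$ is not uniruled, then $Y=X$ and $1\le d\le n\rho_F/2$.

(iii) We may assume $p>0$. The general $G_s$ has rank at least $p-c$, so $p-c\le p\rho/2$.
\end{proof}

\begin{corollary}\label{strict}
Let $X$ be a compact K\"ahler $n$-fold with $h^0(X,kK_X)\ge2$ for some $k\ge1$, and with $\nu<n$. Every non-degenerate $f:\C^m\dashrightarrow X$ satisfies
\[
\rho_f\ge\lambda_f\ge\frac{2(n+1/k)}{n-\nu}.
\]
\end{corollary}

\begin{proof}
Run the proof of Theorem~\ref{result} for the constant family $f$ and any $\rho>\lambda_f$. Here $b\ge q=n$. After $s_0$ has been chosen, replace $\varphi$ by $\frac1k\log\|\sigma\|^2$, where $\sigma\ne0$ is a section of $kK_X$ with $\|\sigma\|\le1$ which vanishes at $G(0,s_0)$. Since $G_{s_0}$ is non-degenerate, we still have $\zeta(\cdot,s_0)\not\equiv-\infty$. Now \eqref{lower} holds with $b+1/k$ in place of $b$, and so $n+1/k\le(n-\nu)\rho/2$.
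\end{proof}

\section{Families of smallest order}\label{s-sharp}

We now prove Theorem~\ref{sharp}. For $q=p$ take the universal covering of an abelian variety. From now on $c=p-q\ge1$.

The construction is a variant of the classical Poincar\'e functions. An expanding self-map linearizes to an entire map, whose order is bounded by the logarithm of the degree divided by the logarithm of the multiplier. Multiplication by $\mu$ on a torus has algebraic degree of size $\mu^2$ and expands all $p$ directions by $\mu$. On a quotient of the torus we use maps of bounded degree to move the whole expansion $\mu^p$ into $q$ directions.

\subsection{The manifold}
Let $a(x)=(x-1)(x-2)$ and $b(y)=(y-1)(y-4)$. Let $Y$ be a smooth projective model of
\[
W^2=\prod_{i=1}^q x_ia(x_i)\prod_{j=1}^c y_jb(y_j).
\]
Let $\mathcal E_1$ and $\mathcal E_2$ be the double covers of $\P^1$ branched over $\{0,1,2,\infty\}$ and $\{0,1,4,\infty\}$, with origins over $1$. Then $Y$ is birational to the quotient of $\mathcal E_1^q\times\mathcal E_2^c$ by the group of even sign changes. The holomorphic $p$-form of the torus is invariant. It descends to a square-integrable, hence holomorphic, form on $Y$. As $Y$ is also dominated by the torus, $\kappa(Y)=0$.

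Uniformizing the two curves gives even elliptic functions $x=\mathbf x(w)$ and $y=\mathbf y(t)$ of degree two, with $\mathbf x(0)=\mathbf y(0)=1$. It also gives a map $\wp:\C^q\times\C^c\dashrightarrow Y$. Multiplying some of the factors by a positive integer $\mu$ induces a rational self-map of $Y$, which acts on each coordinate concerned by a rational function of degree $\mu^2$. We write $[\mu]$ for this map when all factors are multiplied.

The next lemma uses a non-linear automorphism of the Kummer surface of $\mathcal E_1\times\mathcal E_2$. For such automorphisms in general see \cite{KK}.

\begin{lemma}\label{cremona}
For a suitable scaling of the coordinate $t$, there are holomorphic germs $\beta_1,\beta_2$ at $0\in\C^2$ with
\[
\beta_1(0,0)\ne0,\qquad \beta_2(0,t^2)=t^2+O(t^4),
\]
and dominant rational self-maps $\phi_{ij}$ of $Y$ with the following property. If $t_j\ne0$ and $\xi=w_i/t_j$ are small, then $\phi_{ij}\circ\wp=\wp\circ\Phi_{ij}$, where $\Phi_{ij}$ replaces $(w_i,t_j)$ by
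\[
\big(\xi\,\beta_1(\xi^2,t_j^2),\ \beta_2(\xi^2,t_j^2)\big)
\]
and fixes the other coordinates. Each $\phi_{ij}$ covers a rational map in the variables $(x,y)$.
\end{lemma}

\begin{proof}
We omit the indices $i,j$. Put
\[
\vartheta=\frac{a(x)}{b(y)},\qquad \tau=\frac{2-4\vartheta}{x^2-\vartheta y^2},\qquad (x',y')=(\tau x,\tau y).
\]
The quadratic polynomial $a(\lambda x)-\vartheta b(\lambda y)$ in $\lambda$ has the roots $1$ and $\tau$. Hence $a(x')=\vartheta b(y')$, and $(x,y)\mapsto(x',y')$ is a birational involution. It lifts to $Y$ by $W'=\tau W\,b(y')/b(y)$.

Since $w^2=\xi^2t^2$, the functions $x,y,\vartheta,\tau$ are holomorphic germs in $(\xi^2,t^2)$, and $\vartheta$ is $\xi^2$ times a unit. For $\xi=0$ we have $x'=2$ and $y'=2\mathbf y(t)$.

As $b(2)\ne0$, the relation $a(x')=\vartheta b(y')$ shows that $x'-2$ is $\xi^2$ times a unit. So $x'=\mathbf x(w_*+w')$, where $w_*$ is a half period and $w'$ is $\xi$ times a unit in $(\xi^2,t^2)$. Since $2$ is a regular value of $\mathbf y$, we can write $y'=\mathbf y(t_*+t')$ with $\mathbf y(t_*)=2$. Here $t'$ is holomorphic in $(\xi^2,t^2)$, and for $\xi=0$ it is $t^2$ times a unit. The two signs of $w'$ give opposite values of $W$, and we choose the one which gives $W'$.

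The involution $y\mapsto4/y$ exchanges the branch points of $\mathcal E_2$ in pairs, so it is induced by the translation by a point of order two. It fixes $y=2$, so $2t_*$ is that point of order two. Thus $4w_*$ and $4t_*$ are periods. Let $\phi_{ij}$ be the involution followed by multiplication by $4$ on the two factors concerned. It lifts to $(w,t)\mapsto(4w',4t')$. Rescaling $t$ makes the coefficient of $t^2$ equal to $1$.
\end{proof}

\subsection{A sequence of self-maps}
In the rest of this section $|\cdot|$ is the maximum norm and $\mathbf 1=(1,\dots,1)\in\C^c$. Let $\mu_k=2^{k+k_0}$, where $k_0$ is a large integer to be fixed below. For $k\ge1$ let $i\in\{1,\dots,q\}$ be congruent to $k$ modulo $q$. Put
\[
h_k=[2\mu_k]\circ\phi_{ic}\circ\dots\circ\phi_{i1}.
\]
Let $D_k$ be the diagonal $q\times q$ matrix with entry $\mu_k^{c+1}$ in place $i$ and $\mu_k$ elsewhere. For $k\ge0$ put $\wp_k(w,v)=\wp(w,v/\mu_k)$. Let $U=\{|w|<1,\ |v-\mathbf 1|<1/2\}$.

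\begin{lemma}\label{normal}
For large $k_0$ there are holomorphic maps
\[
H_k(w,v)=\big(A_k(w,v)w,\ P_k(w,v)\big)
\]
on $U$ such that $h_k(\wp_k(w,v))=\wp_{k-1}(H_k(D_kw,v))$ for $(D_kw,v)\in U$. The matrices $A_k$ are diagonal, and $A_k$, $A_k^{-1}$, $P_k$ are bounded independently of $k$ and $k_0$. The $j$-th component of $P_k(0,v)$ depends only on $v_j$ and equals $v_j^2+O(\mu_k^{-2})$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_k$ and $\tilde w=D_kw$. We start with $w_i=\mu^{-c-1}\tilde w_i$ and $t_j=v_j/\mu$. By induction on $j$, the quotient $\xi$ which occurs in $\Phi_{ij}$ is
\[
\xi_j=\mu^{j-c-1}\tilde w_i\,e_j(\tilde w,v),
\]
where $e_j$ and $1/e_j$ are holomorphic and uniformly bounded on $U$. So $\xi_j$ and $t_j$ are $O(1/\mu)$, and Lemma~\ref{cremona} applies at each step.

After multiplication by $2\mu$, the $i$-th $w$-coordinate is $2e_c\beta_1\tilde w_i$, and the others are the corresponding entries of $2\tilde w$. Since $2\mu\,\mu_{k-1}=\mu^2$, the new $v_j$ is $\mu^2\beta_2(\xi_j^2,v_j^2/\mu^2)$. All the assertions follow.
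\end{proof}

\subsection{The family}
Let $S=\{s\in\C^c:|s-\mathbf 1|<1/4\}$. By Rouch\'e's theorem, $P_k(0,\cdot)$ has an inverse branch $S\to S$. We can therefore define holomorphic maps $\sigma_k:S\to S$ and diagonal matrices $\Lambda_k(s)$ by $\sigma_0=\mathrm{id}$, $\Lambda_0=\mathrm{Id}$ and
\[
P_k(0,\sigma_k)=\sigma_{k-1},\qquad A_k(0,\sigma_k)D_k\Lambda_k=\Lambda_{k-1}.
\]
The points $(\Lambda_k(s)z,\sigma_k(s))$ form an approximate backward orbit, which we now correct to a true one.

Let $C_0\ge1$ bound the $A_k^{-1}$. Let $C_1$ be a Lipschitz constant for all $P_k$ and $\log A_k$ on $U'=\{|w|<1/2,\ |v-\mathbf 1|<1/3\}$. These constants do not depend on $k_0$. Put $K=1+2C_0C_1$, and fix $k_0$ so large that $\mu_0\ge KC_0$. Fix a small $\eta>0$, with $2C_0\eta<1/12$ in particular.

Given $(z,s)\in\C^q\times S$, let $\eps_k=|\Lambda_k(s)z|$. Then $|D_k\Lambda_kz|\le C_0\eps_{k-1}$, and so $K\eps_k\le\eps_{k-1}$. Call $(w,v)$ \emph{$k$-close} if
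\[
|v-\sigma_k(s)|\le K\eps_k\quad\text{and}\quad w=e^{L}\Lambda_k(s)z\ \text{ with $L$ diagonal, }|L|\le K\eps_k .
\]
Suppose that $\eps_{k-1}\le\eta$ and that $(w,v)$ is $k$-close. Then $(D_kw,v)$ is within $2C_0\eps_{k-1}$ of $(0,\sigma_k)$, so it lies in $U'$. Its image $(w',v')$ under $H_k$ satisfies $|v'-\sigma_{k-1}|\le2C_0C_1\eps_{k-1}$ and $w'=e^{L'}\Lambda_{k-1}z$, where
\[
L'=L+\log A_k(D_kw,v)-\log A_k(0,\sigma_k),\qquad |L'|\le K\eps_{k-1}.
\]
Thus $(w',v')$ is $(k-1)$-close.

Let $R_k=\eta/\sup_S|\Lambda_k|$ and $\Omega_k=\{|z|<R_k\}\times S$. These domains increase. Each place $i$ receives the additional factor $\mu_k^c$ once in $q$ steps. So every diagonal entry of $\Lambda_k^{-1}$ has logarithmic size $(1+c/q)\sum_{j\le k}\log\mu_j+O(k)$, and
\begin{equation}\label{radius}
\log R_k=\frac pq\cdot\frac{k^2\log2}{2}+O(k).
\end{equation}

For $l\ge k$ and $(z,s)\in\Omega_k$, start from the $l$-close point $(\Lambda_lz,\sigma_l)$ and apply $(w,v)\mapsto H_j(D_jw,v)$ for $j=l,\dots,k+1$. The result is $k$-close and holomorphic in $(z,s)$. Let $l\to\infty$. By Montel's theorem and a diagonal argument we obtain holomorphic maps $\gamma_k=(w^{(k)},v^{(k)})$ on $\Omega_k$, with $k$-close values, such that
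\[
\gamma_{k-1}=H_k(D_kw^{(k)},v^{(k)})\qquad\text{on }\Omega_{k-1}.
\]
Closeness gives $w^{(k)}=\Lambda_k(s)z+O(|z|^2)$ and $v^{(k)}(0,s)=\sigma_k(s)$. So the Jacobian of $\gamma_k$ at $z=0$ is $\det\Lambda_k\cdot\det\sigma_k'$. Since $|\det\sigma_k'|\ge C^{-k}$, its modulus is at least $e^{-Ck^2}$.

In particular $\gamma_k$ is non-degenerate. The meromorphic maps
\[
h_1\circ\dots\circ h_k\circ\wp_k\circ\gamma_k:\Omega_k\dashrightarrow Y
\]
are therefore defined, and by Lemma~\ref{normal} they extend one another. They give a non-degenerate map $F:\C^q\times S\dashrightarrow Y$. As $q+\dim S=p$, the general member has rank $q$.

\subsection{Its order}
Let $\bar F:\C^q\times S\dashrightarrow\P^p$ be given by the coordinates $(x,y)$ of $F$. Every rational function on $Y$ is a rational function of $x,y,W$, and $W^2$ is a polynomial in $x,y$. So $T_{F_s}\le CT_{\bar F_s}+O(1)$ for general $s$.

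The map $h_k$ acts on $(x,y)$ by a rational map of degree at most $C\mu_k^2$. On $\Omega_k$ we thus have $\bar F=[Q_k\circ g_k]$. Here $g_k$ consists of the $(x,y)$-coordinates of $\wp_k\circ\gamma_k$, and $Q_k$ is a $(p+1)$-tuple of polynomials of degree at most $d_k$, where
\begin{equation}\label{degree}
\log d_k=k^2\log2+O(k).
\end{equation}
As $\eta$ and $1/\mu_k$ are small, $g_k$ is holomorphic, with values in a ball $\mathcal B\subset\C^p$ independent of $k$. Normalize $Q_k$ by $\sup_{\mathcal B}\|Q_k\|=1$. Then $u_k=\log\|Q_k\circ g_k\|$ is psh and $\le0$ on $\Omega_k$.

We need a lower bound for $u_k$. The derivatives $\mathbf x'$ and $\mathbf y'$ have simple zeros at $0$. So in the Taylor series at $(0,\mathbf 1)$ of the Jacobian of $g_k$, the coefficient of $z_1\cdots z_q$ has modulus at least $e^{-Ck^2}$. By Cauchy's inequalities, the Jacobian itself has modulus at least $e^{-Ck^2}$ at some point of a fixed compact subset of $\Omega_0$. The $g_k$ are uniformly bounded. By the quantitative inverse function theorem, there is then a fixed compact set $\mathcal K\subset\Omega_0$ such that $g_k(\mathcal K)$ contains a ball of radius $e^{-Ck^2}$. Bernstein's inequality for the growth of polynomials now gives
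\[
\max_{\mathcal K}u_k\ge-Ck^2d_k .
\]
Hence the non-positive psh functions $u_k/(k^2d_k)$ are bounded in $L^1_{loc}(\Omega_0)$.

Since $u_k\le0$, Jensen's formula and the monotonicity of means give, for large $k$ and almost every $s$,
\[
T_{\bar F_s}(R_k/2)\le C\int_{B_{\eta/2}}|u_k(\cdot,s)| .
\]
It follows that $\sum_kT_{\bar F_s}(R_k/2)/(k^4d_k)$ is locally integrable in $s$, hence finite almost everywhere. By \eqref{radius} and \eqref{degree}, almost every member satisfies
\[
\rho_{F_s}\le\lim_{k\to\infty}\frac{\log(k^4d_k)}{\log R_{k-1}}=\frac{2q}{p}.
\]
Theorem~\ref{result} gives $\rho_F\ge2q/p$. This proves the first part of Theorem~\ref{sharp}.

\subsection{Optimality of the bounds}
For $d=0$, constant maps attain both bounds of Theorem~\ref{main}. Let $d\ge1$. Take the family $F:\C\times S\dashrightarrow Y_0$ with $q=1$ and $\dim Y_0=p-\nu$, and a manifold $Z$ of dimension $\nu$ with ample canonical bundle. On $Y_0\times Z$ consider the maps
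\[
z\longmapsto\big(F(P(z),s),\,y\big),
\]
where $s\in S$, $y\in Z$, and $P$ is a polynomial of degree at most $d$ on $\C^m$.

This family has order at most $2d/(p-\nu)$, since a meromorphic function of order $\le\rho$ on $\C$ is a quotient of entire functions of order $\le\rho$. It has $\binom{m+d}{m}+p-1$ parameters, since $F$ is a local isomorphism at a general point. A product current shows that the numerical dimension of $K_{Y_0\times Z}$ is at least $\nu$. Theorem~\ref{result} then forces it to equal $\nu$, and forces the order to equal $2d/(p-\nu)$. For the bound on the rank, use the family with $q=d$ instead, and replace $P$ by a linear projection $\C^m\to\C^d$. This completes the proof of Theorem~\ref{sharp}.

In Theorem~\ref{criteria}, the value $2k$ in (i) is attained on a torus by the polynomial curves of degree at most $k$. The value $2/n$ in (ii) is attained by the case $q=1$, $p=n$. In (iii), the case $q=p-c$ has $\rho=2(p-c)/p$, that is, $p=2c/(2-\rho)$. \qed

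\section{Non-covering families and non-K\"ahler manifolds}

One cannot replace a covering family by a single Zariski dense curve. Let $A$ be a simple abelian surface and $v\ne0$ a period. The rule $\cos(2\pi\tau)\mapsto\pm\tau v$ defines an entire curve $f$ in the Kummer surface of $A$, which is not uniruled. This curve is Zariski dense, and $T_f(r)=O((\log r)^2)$. Its compositions with polynomials form families of order zero with arbitrarily many parameters.

The K\"ahler hypothesis is needed for the same reason as in \cite{CW}. Some Hopf surfaces admit a non-degenerate map from $\C^2$ of order at most $1$ \cite{NW}, although they contain no rational curve.

\section{Questions}

The following points are left open.

1. The families of Section~\ref{s-sharp} are only shown to be meromorphic on $\C^q\times S$. Can the bound $2/n$ in Theorem~\ref{criteria}(ii) be raised, for $n\ge2$, if $F$ is holomorphic everywhere?

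2. Which non-uniruled manifolds attain the bounds of Theorem~\ref{result}? In particular, which of them admit a non-degenerate meromorphic map of order exactly $2$?

\end{document}
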